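\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\lgc}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\prp}[1]{\textsf{#1}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\BD}{\mathsf{BD}_2}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\quas}{\mathbb{Q}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\up}{{\uparrow}}
\newcommand{\pt}{\bullet}
\newcommand{\fr}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\property}[2]{\begin{equation}\tag{\prp{#1}}
  \parbox{\dimexpr\linewidth-6em}{\strut #2\strut}\end{equation}}

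\title{Interpolation in Arbitrary Extensions of Intuitionistic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Maksimova's theorem from the axiomatic extensions of intuitionistic
propositional logic to its extensions by arbitrary finitary rules. If such an
extension has the deductive interpolation property, then its theorems form one of
Maksimova's eight logics, so adding admissible rules never restores interpolation.
Five of these logics are the set of theorems of exactly one extension with deductive
interpolation, and each of the other three is the set of theorems of continuum many.
In contrast, every quasivariety of Heyting algebras with the amalgamation property is
a variety, so exactly eight extensions have the Robinson property or, equivalently,
the Maehara interpolation property. For finitely based extensions, Maehara
interpolation is decidable, whereas deductive interpolation is undecidable, even for
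extensions by a single admissible rule.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The systematic study of interpolation in nonclassical logics goes back to a theorem
of Maksimova \cite{Mak77}. She proved that, of the continuum many axiomatic
extensions of intuitionistic propositional logic $\lgc{IPC}$, only eight (counting
the trivial one) have the \emph{Craig interpolation property}:
\property{CIP}{If $\vdash\alpha\to\beta$, then $\vdash\alpha\to\delta$ and
$\vdash\delta\to\beta$ for some $\delta$ with
$\var(\delta)\subseteq\var(\alpha)\cap\var(\beta)$.}
It is moreover decidable whether a finite set of axioms defines one of the eight; see
\cite{GM05}. Since axiomatic extensions of $\lgc{IPC}$ have a deduction theorem, the
same list answers three further questions. It says which of them have the
\emph{deductive interpolation property},
\property{DIP}{If $\alpha\vdash\beta$, then $\alpha\vdash\delta$ and
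$\delta\vdash\beta$ for some $\delta$ with
$\var(\delta)\subseteq\var(\alpha)\cap\var(\beta)$,}
which have the stronger \emph{Maehara interpolation property},
\property{MIP}{If $\Sigma,\Gamma\vdash\alpha$, then $\Gamma\vdash\Delta$ and
$\Sigma,\Delta\vdash\alpha$ for some set $\Delta$ with
$\var(\Delta)\subseteq\var(\Gamma)\cap\var(\Sigma\cup\{\alpha\})$,}
and which have the \emph{Robinson property}:\footnote{All our languages contain truth
constants, so there is no need to require that the two sides share a variable.}
\property{RP}{If a theory over the variables $X$ and a theory over the variables $Y$
contain the same formulas in the variables $X\cap Y$, then both are restrictions of
one theory over $X\cup Y$.}

Once rules may be added as well as axioms, the deduction theorem is lost, and with it
the usual proofs that these properties agree. One also has to work with quasivarieties
in place of varieties. Fussner and Krawczyk \cite{FK25} recently obtained a
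classification in this generality for the relevant logic $\lgc{R}$-mingle. They showed
that five of its extensions have the \prp{MIP}, that the \prp{MIP} and \prp{RP}
coincide there, and that these properties are decidable for finitely based extensions.
Their paper closes with the problem of how the \prp{DIP} relates to the \prp{RP} when
no local deduction theorem is available. Fussner's survey \cite[Section~2.3]{Fus25}
asks, in a similar spirit, when the \prp{DIP} implies the \prp{CIP}.

Here we answer both questions for the extensions of $\lgc{IPC}$. By an
\emph{extension} of a logic we always mean a finitary, substitution-invariant
consequence relation containing it. We show that, among extensions of $\lgc{IPC}$,
\[
\prp{MIP}\iff\prp{RP}\implies\prp{DIP}\implies\prp{CIP},
\]
and that neither of the last two implications can be reversed.

More precisely, we first prove in Theorem~\ref{thm:AP} that every quasivariety of
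Heyting algebras, or of interior algebras, with the amalgamation property is a variety.
Thus the extensions of $\lgc{IPC}$ with the \prp{RP} or the \prp{MIP} are just
Maksimova's eight (Theorem~\ref{thm:MIP}). The equivalence of the \prp{RP} and
\prp{MIP} holds more widely, for all extensions of the substructural logic
$\lgc{FL_{ew}}$ and of the global modal logic $\lgc{KD}$.

Our main result, Theorem~\ref{thm:DIP}, is that the theorems of any extension of
$\lgc{IPC}$ with the \prp{DIP} form one of Maksimova's eight logics. A superintuitionistic
logic without Craig interpolation therefore cannot be given deductive interpolation by
adding admissible rules, however these are chosen. Over the eight logics themselves,
rules do make a difference. Theorem~\ref{thm:count} counts the extensions with the
\prp{DIP} having each possible set of theorems: there is one in five cases, and there
are $2^{\aleph_0}$ in the remaining three. Finally, Theorem~\ref{thm:decidability}
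shows that Maksimova's decidability theorem extends to finitely based extensions for
the \prp{MIP}, but fails for the \prp{DIP}.

Several of our tools are adapted from earlier work. Amalgamating an algebra with itself
along a coordinate swap is a device from \cite{FK25}. Deriving congruence extension
from amalgamation by way of direct products is in the tradition of Bergman and McKenzie
\cite{BM88} and Kearnes \cite{Kea89}, whose theorems concern residually small varieties.
The closure properties in Lemma~\ref{lem:closure} are modeled on Maksimova's; what
matters for us is that they need amalgams only over projective algebras. The use of
projectivity to turn derivations into theorems is familiar from Ghilardi \cite{Ghi99},
and the outline of our undecidability proof follows Chagrov's method for modal logics
\cite{Cha90}.

\section{Algebraic preliminaries and the basics of Heyting algebras}
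\label{sec:prelim}

We collect here the notation and the published results used below.

\subsection{Quasivarieties and amalgamation}

The variety and the quasivariety generated by a class $\K$ are written $\vr(\K)$ and
$\quas(\K)$. A quasivariety $\Q$ contains the free algebras of $\vr(\Q)$. A
\emph{$\Q$-congruence} of an algebra is a congruence whose quotient lies in $\Q$.
Intersections and directed unions of $\Q$-congruences are $\Q$-congruences. We say that
$\Q$ has the \emph{relative congruence extension property} (\prp{RCEP}) if, for
$\m{A}\leq\m{B}\in\Q$, each $\Q$-congruence of $\m{A}$ is the restriction of a
$\Q$-congruence of $\m{B}$.

An \emph{amalgam} of embeddings $i\colon\m{A}\to\m{B}$ and $j\colon\m{A}\to\m{C}$ is a
pair of embeddings $i'\colon\m{B}\to\m{D}$ and $j'\colon\m{C}\to\m{D}$ with $i'i=j'j$.
We call $\m{A}$ the \emph{base}. The quasivariety $\Q$ has the \emph{amalgamation
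property} (\prp{AP}) if for $\m{B},\m{C}\in\Q$ there is always an amalgam with
$\m{D}\in\Q$.

The extensions of $\lgc{IPC}$ correspond bijectively to the quasivarieties of Heyting
algebras. If $\vdash$ corresponds to $\Q$, then $\alpha\vdash\beta$ iff every valuation
in a member of $\Q$ that sends $\alpha$ to $1$ also sends $\beta$ to $1$. The theorems
of $\vdash$ are the formulas valid in $\vr(\Q)$, and $\vdash$ is axiomatic iff $\Q$ is a
variety. A rule is \emph{admissible} in an axiomatic extension if it holds in the free
algebras of the corresponding variety. In the same way, extensions of $\lgc{FL_{ew}}$
correspond to quasivarieties of $\mathrm{FL_{ew}}$-algebras \cite{GJKO07}, and
extensions of the global consequence relations of $\lgc{KD}$ and $\lgc{S4}$ to
quasivarieties of serial modal algebras ($\Box0=0$) and of interior algebras.

\subsection{Heyting algebras and frames}

We use Esakia duality \cite{Esa19}. A \emph{frame} is a finite nonempty poset $X$, and
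$\Up(X)$ is its Heyting algebra of upsets. For a class of algebras $\K$, we write
$X\in\K$ for $\Up(X)\in\K$. A \emph{p-morphism} is a map $f$ with
$f[\up x]=\up f(x)$ for all $x$, and a \emph{reduction} is a continuous surjective
p-morphism. Reductions are dual to embeddings, and closed upsets are dual to quotients.
In an Esakia space, each point of a closed set lies below a maximal point of that set.
A frame is \emph{rooted} if it has a least point, its \emph{root}.

We write $\pt$ for the one-point frame, $\sqcup$ for disjoint union, and $Y^+$ for $Y$
with a new least point. Further, $C_n$ is the $n$-point chain. The \emph{fork} $F_n$
consists of a root below an $n$-point antichain, so $F_0=\pt$ and $F_1=C_2$. The
\emph{diamond} $D$ is $F_2$ with a new greatest point.

Let $\HA$ be the variety of all Heyting algebras. Let $\KC$, $\LC$, and $\BD$ be its
subvarieties defined by $\neg p\lor\neg\neg p$, by $(p\to q)\lor(q\to p)$, and by
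$q\lor(q\to(p\lor\neg p))$, respectively.

\begin{lemma}[see \cite{CZ97,GM05}]\label{lem:facts}
\begin{enumerate}
\item[]
\item $\HA$ is generated by the finite trees, and $\KC$ by the rooted frames with a
greatest point.
\item $\LC$ and $\BD$ are locally finite. Their finite subdirectly irreducible members
are the algebras of the finite chains and of the forks, respectively.
\item Let $\V$ be a variety of Heyting algebras. Then $\V\subseteq\KC$ iff
$F_2\notin\V$; $\V\subseteq\BD$ iff $C_3\notin\V$; and $\V\subseteq\LC$ iff
$F_2,D\notin\V$.
\end{enumerate}
\end{lemma}

The \emph{Maksimova varieties} are the trivial variety together with
\[
\vr(F_0),\quad\vr(F_1),\quad\vr(F_2),\quad\LC,\quad\BD,\quad\KC,\quad\HA.
\]
Their logics, the \emph{Maksimova logics}, are finitely axiomatizable and decidable.

\begin{lemma}[\cite{Mak77}]\label{lem:maksimova}
A variety of Heyting algebras has the \prp{AP} iff its logic has the \prp{CIP}, iff it
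is a Maksimova variety.
\end{lemma}

A \emph{tower} is a rooted frame that is an ordinal sum of antichains with one or two
points each. The finite chains, $F_2$, and $D$ are towers.

\begin{lemma}[\cite{BH70}]\label{lem:towers}
If $X$ is a tower, then $\Up(X)$ is projective in $\HA$.
\end{lemma}

In particular, a tower in $\vr(\Q)$ embeds into a free algebra of $\vr(\Q)$, and so
belongs to $\Q$.

For a Heyting algebra $\m{B}$ put $O(\m{B})=\m{B}$. For an interior algebra $\m{B}$,
let $O(\m{B})$ be the Heyting algebra of its open elements. In both cases the
congruences of $\m{B}$ correspond to the filters of $O(\m{B})$, and we write $\m{B}/b$
for the quotient by the principal filter of $b\in O(\m{B})$. If $\m{H}\leq O(\m{B})$
and $\m{A}$ is the subalgebra of $\m{B}$ generated by $H$, then $O(\m{A})=\m{H}$, and
$\m{A}$ is determined up to isomorphism by $\m{H}$; see \cite{MT46,Esa19}. An element
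$b$ of a Heyting algebra is \emph{dense} if $\neg b=0$.

\section{Amalgamation in Heyting algebras}
\label{sec:amalgamation}

This section has two parts. We first show that no new classes with the \prp{AP} appear
when varieties are replaced by quasivarieties. We then show that a small fragment of the
\prp{AP} already singles out the Maksimova varieties.

\begin{lemma}\label{lem:rcep}
Let $\Q$ be a quasivariety of $\mathrm{FL_{ew}}$-algebras or of serial modal algebras.
If $\Q$ has the \prp{AP}, then $\Q$ is closed under direct factors and has the
\prp{RCEP}.
\end{lemma}

\begin{proof}
Call an element $e$ \emph{central} if $e\lor\neg e=1$, in the first case, or if
$\Box e=e$ and $\Box\neg e=\neg e$, in the second. For central $e\in A$, the relation
$x\land e=y\land e$ is a congruence of $\m{A}$. Writing $\m{A}_e$ for its quotient, we
have $\m{A}\cong\m{A}_e\times\m{A}_{\neg e}$, and every decomposition into two factors
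arises in this way. An embedding $i\colon\m{A}\to\m{D}$ preserves centrality and induces
an embedding $\m{A}_e\to\m{D}_{i(e)}$.

Let $\m{A}\in\Q$ and let $e\neq0,1$ be central. The subalgebra $\{0,e,\neg e,1\}$ has an
automorphism exchanging $e$ and $\neg e$. Amalgamating $\m{A}$ with itself along this
automorphism gives embeddings $i,j\colon\m{A}\to\m{D}\in\Q$ with $j(e)=\neg i(e)$. Then
$\m{A}_e$ embeds into both $\m{D}_{i(e)}$ and $\m{D}_{\neg i(e)}$, and hence into their
product $\m{D}$. So $\Q$ is closed under direct factors.

Now let $\m{A}\leq\m{B}\in\Q$, and let $\Theta$ be a $\Q$-congruence of $\m{A}$.
Amalgamate the inclusion $\m{A}\to\m{B}$ with the embedding $a\mapsto(a,a/\Theta)$ of
$\m{A}$ into $\m{A}\times\m{A}/\Theta$, obtaining $\m{D}\in\Q$. Let $d\in D$ be the image
of the central element $(0,1)$. Then $\m{D}_d\in\Q$, and two elements of
$\m{A}\times\m{A}/\Theta$ have the same image in $\m{D}_d$ iff their second coordinates
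agree. Hence the kernel of $\m{B}\to\m{D}\to\m{D}_d$ is a $\Q$-congruence whose
restriction to $\m{A}$ is $\Theta$.
\end{proof}

\begin{lemma}\label{lem:variety}
Let $\Q$ be a quasivariety of Heyting algebras or of interior algebras that is closed
under direct factors and has the \prp{RCEP}. Then $\Q$ is a variety.
\end{lemma}

\begin{proof}
For $\m{B}\in\Q$ and $b,c\in O(\m{B})$, write $b\Vdash c$ if every homomorphism from
$\m{B}$ to a member of $\Q$ that sends $b$ to $1$ also sends $c$ to $1$. This relation
is preserved by homomorphisms between members of $\Q$. Also, $\m{B}/b\in\Q$ iff
$b\Vdash c$ always implies $b\leq c$. All Heyting operations below are computed in
$O(\m{B})$. We use the following consequence of the \prp{RCEP}:
\begin{equation}\label{eq:test}
\parbox{\dimexpr\linewidth-6em}{If $b,c\in\m{H}\leq O(\m{B})$, $b\Vdash c$, and
$\m{H}/b$ embeds into $O(\m{B})$, then $b\leq c$.}
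\end{equation}
Indeed, let $\m{A}\leq\m{B}$ be generated by $H$. Then $\m{A}/b$ embeds into $\m{B}$, so
the congruence of $\m{A}$ given by $b$ extends to a $\Q$-congruence of $\m{B}$. This
extension identifies $c$ with $1$, whence $b\leq c$.

\emph{Step 1: If $b\Vdash0$, then $b=0$.} Suppose $b\neq0$. The quotient by $\neg\neg b$
of the subalgebra $\{0,\neg b,\neg\neg b,\neg b\lor\neg\neg b,1\}$ has two elements. By
\eqref{eq:test}, some homomorphism to a nontrivial member of $\Q$ sends $\neg\neg b$ to
$1$. The image $b'$ of $b$ is dense, and \eqref{eq:test} applied to $\{0,b',1\}$ gives
$b'\not\Vdash0$. So $b\not\Vdash0$.

\emph{Step 2: If $b$ is dense, then $\m{B}/b\in\Q$.} Let $b\Vdash c$. Replacing $c$ by
$b\to c$, we may assume that $b\to c=c$, and we must show that $c=1$. Since
$b\land\neg c\Vdash0$, Step~1 shows that $c$ is dense. Note that if $c\neq1$, then
$\{0,c,1\}$ is a subalgebra, so the chains with two and three elements embed into
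$O(\m{B})$.

Suppose first that $b\lor c=1$ and $c\neq 1$. Then $\{0,b\land c,b,c,1\}$ is a subalgebra
whose quotient by $b$ is a chain with two or three elements. By \eqref{eq:test} we get
$b\leq c$, so $c=1$, a contradiction. Applying this special case to the images of $b$ and
$c$ under homomorphisms into members of $\Q$, we see that in general $s\Vdash c$, where
$s=b\lor c$. Now $s\to c=c$, so $\{0,c,s,1\}$ is a subalgebra. If $c\neq1$, its quotient
by $s$ is a chain with two or three elements, and \eqref{eq:test} gives $s\leq c$. Then
$c=s\to c=1$ after all.

\emph{Step 3.} For arbitrary $b\in O(\m{B})$, the element $b\lor\neg b$ is dense, so
$\m{B}/(b\lor\neg b)\in\Q$. The algebra $\m{B}/b$ is a direct factor of this quotient, and
so lies in $\Q$. Every filter is a directed union of principal filters. Therefore every
congruence of $\m{B}$ is a $\Q$-congruence.
\end{proof}

Lemmas~\ref{lem:maksimova}, \ref{lem:rcep}, and \ref{lem:variety} give our first theorem.

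\begin{theorem}\label{lem:AP}\label{thm:AP}
Every quasivariety of Heyting algebras or of interior algebras with the amalgamation
property is a variety. In particular, the quasivarieties of Heyting algebras with the
amalgamation property are exactly the eight Maksimova varieties.
\end{theorem}

Say that a variety $\V\subseteq\HA$ \emph{amalgamates over towers} if every pair of
embeddings of the algebra of a tower into finite members of $\V$ has an amalgam in $\V$.
To treat $\HA$ and $\KC$ together, we use the notation $\fr{Y}$ in one of two fixed
readings. In the \emph{open reading}, $\fr{Y}=Y^+$. In the \emph{capped reading},
$\fr{Y}$ is $Y^+$ with a new greatest point, the \emph{cap}. Thus $\fr{\pt\sqcup\pt}$ is
$F_2$ or $D$, according to the reading.

\begin{lemma}\label{lem:closure}
Suppose that $\V$ amalgamates over towers. The following hold in either reading, for all
frames $W,Y,Y_1,Y_2$.
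\begin{enumerate}
\item If $C_3,W\in\V$ and $W$ is rooted with at least two points, then $W^+\in\V$.
\item If $\fr{Y_1\sqcup\pt},\fr{\pt\sqcup Y_2}\in\V$, then $\fr{Y_1\sqcup Y_2}\in\V$.
\item If $\fr{\pt\sqcup\pt},\fr{Y}\in\V$ and $Y$ is rooted, then $\fr{Y\sqcup\pt}\in\V$.
\item If $\fr{C_2\sqcup C_2},\fr{C_2\sqcup\pt}\in\V$, then
$\fr{\pt\sqcup\pt\sqcup\pt}\in\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we reduce the two given frames, in the order listed, to a tower $X$ by maps
$g_0$ and $h_0$. The dual of an amalgam is an Esakia space $Z$, whose algebra is in $\V$,
with reductions $g$ and $h$ onto the given frames such that $g_0g=h_0h$. It then suffices
to find a reduction of $Z$ onto the frame in the conclusion. Our maps will factor through
$(g,h)$, so they are automatically continuous.

(1) Take $X=C_2$. Let $g_0$ identify the two lower points of $C_3$, and let $h_0$ identify
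all points of $W$ other than the root. Send $z\in Z$ to the new root of $W^+$ if $g(z)$ is
the root of $C_3$, and to $h(z)$ otherwise. Points of the second kind form an upset. Each
point of the first kind lies below some $z'$ with $g(z')$ the middle point of $C_3$, and
then $h(z')$ is the root of $W$. So the map is a reduction.

In the other three cases, $g_0$ and $h_0$ send only roots to the root and only caps to the
cap. Choose $r$ maximal among the points of $Z$ over the root of $X$, and replace $Z$ by
$\up r$. The maps $g$ and $h$ are still reductions, and $r$ is now the only point over the
root. We send $r$ to the root and the points over the cap to the cap. It remains to define
the map on the other points, which we call \emph{inner}. In the capped reading, each inner
point lies below a point over the cap.

(2) Take $X=\fr{\pt\sqcup\pt}$, collapsing $Y_1$ to the first point and $Y_2$ to the second.
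Use $g$ on the points of $Z$ over the first point and $h$ on those over the second. No
point of either set lies below a point of the other, so this is a reduction onto
$\fr{Y_1\sqcup Y_2}$.

(3) Take $X=\fr{\pt}$, collapsing $\pt\sqcup\pt$ and $Y$ to a point. The map $g$ splits the
inner points into nonempty sets $Z_1$ and $Z_2$, with no point of one below a point of the
other. One of them, say $Z_1$, contains a point that $h$ sends to the root of $Y$, so
$h[Z_1]=Y$. Use $h$ on $Z_1$ and send $Z_2$ to $\pt$.

(4) Take $X=\fr{C_2}$, mapping each copy of $C_2$ identically and $\pt$ to the upper point
of $C_2$. Let $Z_3$ be the set of inner points $z$ with $h(z)=\pt$. For $i=1,2$, let $Z_i$
be the set of inner points $z$ with $h(z)\in C_2$ and $g(z)$ in the $i$th copy of $C_2$.
These sets partition the inner points, and no point of one lies below a point of another.
Clearly $Z_3$ is nonempty. If $g(z)$ is the lower point of the $i$th copy of $C_2$, then
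$h(z)$ is the lower point of $C_2$, so $Z_1$ and $Z_2$ are nonempty too. Collapse each
$Z_i$ to a point.
\end{proof}

\begin{theorem}\label{thm:towers}
A variety of Heyting algebras that amalgamates over towers is a Maksimova variety.
\end{theorem}

\begin{proof}
Let $\V$ be such a variety. Fix a reading for which $\fr{\pt\sqcup\pt}\in\V$, if there is
one, and let $\mathcal{G}$ be the class of frames $Y$ with $\fr{Y\sqcup\pt}\in\V$. Then
$\pt\in\mathcal{G}$. Also, $Y\in\mathcal{G}$ implies $\fr{Y}\in\V$, since the extra point
can be identified with a maximal point of $Y$. We make three observations.

(a) \emph{If $\fr{\pt\sqcup\pt\sqcup\pt}\in\V$, then $\mathcal{G}$ is closed under
$\sqcup$.} Let $Y_1,Y_2\in\mathcal{G}$. Lemma~\ref{lem:closure}(2), applied to $Y_2$ and
$\pt\sqcup\pt$, gives $Y_2\sqcup\pt\in\mathcal{G}$. Applied to $Y_1$ and $Y_2\sqcup\pt$,
it then gives $Y_1\sqcup Y_2\in\mathcal{G}$.

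(b) \emph{If $C_3\in\V$, then $\mathcal{G}$ is closed under $Y\mapsto Y^+$.} For
$Y\in\mathcal{G}$ we have $\fr{Y^+}\cong\fr{Y}^+\in\V$ by Lemma~\ref{lem:closure}(1). So
$Y^+\in\mathcal{G}$ by Lemma~\ref{lem:closure}(3).

(c) \emph{If $C_3\in\V$, then $\fr{Y}\in\V$ for every finite forest $Y$.} By (b),
$C_2\in\mathcal{G}$. Lemma~\ref{lem:closure}(2) and (4) now give
$\fr{\pt\sqcup\pt\sqcup\pt}\in\V$. So (a) and (b) both apply, and every finite forest is
built from $\pt$ by $\sqcup$ and ${}^+$.

We now use Lemma~\ref{lem:facts}. Suppose that $C_3\in\V$. If $F_2\in\V$, then by (c) in the
open reading $\V$ contains all finite trees, so $\V=\HA$. If $F_2\notin\V$ and $D\in\V$,
then $\V\subseteq\KC$, and by (c) in the capped reading $\V$ contains every finite tree with
a greatest point adjoined. Each rooted frame with a greatest point is the image of one of
these under a reduction, so $\V=\KC$. If $F_2,D\notin\V$, then $\V\subseteq\LC$, and $\V$
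contains all finite chains by Lemma~\ref{lem:closure}(1). So $\V=\LC$.

Suppose instead that $C_3\notin\V$. Then $\V\subseteq\BD$, so $\V$ is generated by the forks
it contains. Note that $F_n$ is an image of $F_{n+1}$ under a reduction. If $F_3\in\V$, then
$\V$ contains all forks by (a), and $\V=\BD$. Otherwise $\V$ is trivial or is $\vr(F_n)$ for
some $n\leq2$.
\end{proof}

\section{From amalgamation to interpolation}
\label{sec:interpolation}

For the \prp{RP} and the \prp{MIP}, the passage from algebra to logic is provided by known
results.

\begin{lemma}\label{lem:bridge}
Let $\vdash$ be an algebraizable logic with equivalent quasivariety $\Q$.
\begin{enumerate}
\item $\vdash$ has the \prp{RP} iff $\Q$ has the \prp{AP} \cite[Corollary~5.28]{CP99}.
\item $\vdash$ has the \prp{MIP} iff $\Q$ has the \prp{AP} and the \prp{RCEP}
(\cite[Theorem~2.2]{Cze85} with \cite[Proposition~4.1]{FM24}).
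\end{enumerate}
\end{lemma}

Combining this with Lemma~\ref{lem:rcep} and Theorem~\ref{thm:AP}, we obtain the following.

\begin{theorem}\label{thm:MIP}
The Robinson property and the Maehara interpolation property coincide for all extensions of
$\lgc{FL_{ew}}$ and of global $\lgc{KD}$. Every extension of $\lgc{IPC}$ or of global
$\lgc{S4}$ with these properties is axiomatic. Exactly eight extensions of $\lgc{IPC}$ have
them, namely those corresponding to the Maksimova varieties.
\end{theorem}

The \prp{DIP} does not yield amalgams in $\Q$, as we will see in Section~\ref{sec:rules}.
It does yield enough amalgams in $\vr(\Q)$. The first step is to recover half of a Craig
interpolant.

\begin{lemma}\label{lem:half}
Let $\vdash$ be an extension of $\lgc{IPC}$ with the \prp{DIP}. If $\vdash\alpha\to\beta$,
then there is a formula $\delta$ with $\var(\delta)\subseteq\var(\alpha)\cap\var(\beta)$ such
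that $\vdash\alpha\to\delta$ and $\delta\vdash\beta$.
\end{lemma}

\begin{proof}
Let $u$ be a new variable, and let $\bar y$ list the variables common to $\alpha$ and $\beta$.
Since $u\to\alpha\vdash u\to\beta$, there is a formula $\theta(u,\bar y)$ with
$u\to\alpha\vdash\theta$ and $\theta\vdash u\to\beta$. Put $\delta=\theta(\top,\bar y)$.
Substituting $\top$ for $u$ in the second consequence gives $\delta\vdash\beta$. Substituting
$\alpha$ for $u$ in the first gives $\vdash\theta(\alpha,\bar y)$. As
$\theta(\alpha,\bar y)\to(\alpha\to\theta(\top,\bar y))$ is a theorem of $\lgc{IPC}$, we get
$\vdash\alpha\to\delta$.
\end{proof}

\begin{lemma}\label{lem:projective base}
Let $\vdash$ be an extension of $\lgc{IPC}$ with the \prp{DIP}, and let $\Q$ be its
quasivariety. Then $\vr(\Q)$ amalgamates over towers.
\end{lemma}

\begin{proof}
Let $\m{P}$ be the algebra of a tower, and let it be a subalgebra of the finite algebras
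$\m{B},\m{C}\in\vr(\Q)$. We may assume that $B\cap C=P$. Take a variable $x_a$ for each
$a\in B\cup C$. Let $\chi_\m{B}$ be the conjunction of $x_0\leftrightarrow\bot$ and all formulas
\[
x_{a\circ b}\leftrightarrow(x_a\circ x_b)\qquad(a,b\in B,\ \circ\in\{\land,\lor,\to\}),
\]
and define $\chi_\m{C}$ in the same way. Let $\m{D}$ be the free algebra of $\vr(\Q)$ on these
variables, modulo the filter generated by $\chi_\m{B}\land\chi_\m{C}$. The assignment
$a\mapsto x_a$ gives homomorphisms $\m{B}\to\m{D}$ and $\m{C}\to\m{D}$ that agree on $\m{P}$. By
symmetry, it is enough to show that the second is injective.

Suppose that $c\in C$ is sent to $1$. Then $\vdash\chi_\m{B}\to(\chi_\m{C}\to x_c)$. By
Lemma~\ref{lem:half}, there is a formula $\delta$ in the variables $x_p$, $p\in P$, with
\[
\vdash\chi_\m{B}\to\delta\qquad\text{and}\qquad\delta\vdash\chi_\m{C}\to x_c.
\]
Theorems of $\vdash$ are valid in $\m{B}$, so $\delta$ takes the value $1$ in $\m{P}$ under
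$x_p\mapsto p$.

Let $\m{F}$ be the free Heyting algebra on the variables $x_p$, and let
$\pi\colon\m{F}\to\m{P}$ send $x_p$ to $p$. By Lemma~\ref{lem:towers}, there is a homomorphism
$s\colon\m{P}\to\m{F}$ with $\pi s$ the identity. Let $\sigma$ be a substitution that sends each
$x_p$ to a formula representing $s(p)$ and fixes all other variables. Then $\sigma(\delta)$
represents $s(1)=1$, so it is a theorem of $\lgc{IPC}$. Hence $\sigma(\chi_\m{C}\to x_c)$ is a
theorem of $\vdash$, and is valid in $\m{C}$. Under the valuation $x_a\mapsto a$ in $\m{C}$, each
$\sigma(x_p)$ has the value $\pi s(p)=p$. So $\sigma(\chi_\m{C}\to x_c)$ has the value
$1\to c=c$, and therefore $c=1$.
\end{proof}

Our main result now follows from Lemma~\ref{lem:projective base},
Theorem~\ref{thm:towers}, and Lemma~\ref{lem:maksimova}.

\begin{theorem}\label{thm:DIP}
If an extension of $\lgc{IPC}$ has the deductive interpolation property, then its theorems form
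one of the eight Maksimova logics. In particular, it has the Craig interpolation property.
\end{theorem}

\section{Deductive interpolation without amalgamation}
\label{sec:rules}

It remains to see what happens over the Maksimova logics. We need the following half of uniform
interpolation, due to Pitts \cite{Pit92} for $\lgc{IPC}$; see \cite{GZ02} for the other logics.

\begin{lemma}\label{lem:pitts}
Let $L$ be a Maksimova logic. For every formula $\beta(\bar y,\bar z)$ there is a formula
$\delta(\bar y)$ such that $\delta\to\beta\in L$ and, for all formulas $\xi$ containing none of
the variables $\bar z$, $\xi\to\beta\in L$ implies $\xi\to\delta\in L$.
\end{lemma}

Given a variety $\V$, an algebra $\m{A}\in\V$, and a set of variables $Z$, let $\m{A}[Z]$ be the
coproduct in $\V$ of $\m{A}$ and the free algebra on $Z$. We write $\m{A}[\omega]$ when $Z$ is
countably infinite. Sending $Z$ to $0$ shows that $\m{A}$ is a retract of $\m{A}[Z]$, so we regard
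it as a subalgebra.

\begin{lemma}\label{lem:generic}
Let $\V$ be a Maksimova variety and $\K\subseteq\V$. If $\m{A}[Z]\in\quas(\K)$ for all
$\m{A}\in\K$ and all finite $Z$, then the extension $\vdash$ corresponding to $\quas(\K)$ has the
\prp{DIP}.
\end{lemma}

\begin{proof}
Let $L$ be the logic of $\V$. Suppose that $\alpha(\bar x,\bar y)\vdash\beta(\bar y,\bar z)$,
where $\bar y$ lists the shared variables, and take $\delta(\bar y)$ from Lemma~\ref{lem:pitts}.
Then $\delta\vdash\beta$. To see that $\alpha\vdash\delta$, let $\m{A}\in\K$ and
$\alpha(\bar a,\bar b)=1$ in $\m{A}$. Since $\m{A}[\bar z]\in\quas(\K)$, we have
$\beta(\bar b,\bar z)=1$ in $\m{A}[\bar z]$. This algebra is presented in $\V$ by the elements and
relations of $\m{A}$ together with the further generators $\bar z$. Only finitely many relations
are needed to derive $\beta(\bar b,\bar z)=1$. So there are a formula $\xi(\bar w,\bar y)$ not
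containing $\bar z$ and a tuple $\bar d$ from $\m{A}$ with $\xi(\bar d,\bar b)=1$ and
$\xi\to\beta\in L$. Then $\xi\to\delta\in L$, so $\delta(\bar b)=1$.
\end{proof}

Taking $\K$ to consist of the free algebra on countably many generators, and using
Theorem~\ref{thm:DIP} for the converse, we get a new characterization of Craig interpolation.

\begin{corollary}
A superintuitionistic logic has the \prp{CIP} iff the consequence relation given by all of its
admissible rules has the \prp{DIP}.
\end{corollary}

To apply Lemma~\ref{lem:generic} more widely, we look for premises that acquire no new solutions
in $\m{A}[Z]$. Fix $n\geq3$ and variables $c_1,\dots,c_n$. For $J\subseteq\{1,\dots,n\}$, put
\[
\nu_J=\bigwedge_{i\notin J}\neg c_i\to\bigvee_{j\in J}\neg c_j,
\qquad
\gamma_n=\bigwedge_{i}\Bigl(c_i\leftrightarrow\bigwedge_{j\neq i}\neg c_j\Bigr)
\land\bigwedge_{|J|=2}\nu_J.
\]
Suppose that a valuation on an Esakia space makes the first conjunct of $\gamma_n$ true
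everywhere. Then each maximal point lies in exactly one $c_i$, and we call $i$ its \emph{color}.
A point \emph{sees} the colors of the maximal points above it. The set $\neg c_i$ consists of the
points that do not see $i$, and $c_i$ consists of those that see only $i$. Thus $\nu_J$ is true
everywhere iff no point sees exactly the colors in $J$, and $\gamma_n$ says that no point sees
exactly two colors. We will use the following immediate consequence:
\begin{equation}\label{eq:triples}
\parbox{\dimexpr\linewidth-6em}{If every set of three maximal points is the set of maximal points
above some point, and there are at least three maximal points, then a coloring that satisfies
$\gamma_n$ is constant or injective.}
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $\V$ be a variety of Heyting algebras with $F_2\in\V$, and let $\m{A}\in\V$. Every solution of
$\gamma_n=1$ in $\m{A}[Z]$ lies in $\m{A}$.
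\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n$ be a solution, and let $r\colon\m{A}[Z]\to\m{A}$ be the retraction sending $Z$
to $0$. We show that $c_i=r(c_i)$. Both elements are fixed by $\neg\neg$, and such elements are
separated by homomorphisms to the two-element algebra $\m{2}$. So let
$f\colon\m{A}[Z]\to\m{2}$ be a homomorphism.

Let $a,b$ be the maximal points of $F_2$. Define $g\colon\m{A}[Z]\to\Up(F_2)$ as follows. On
$\m{A}$, it is $f$ followed by the embedding $\m{2}\to\Up(F_2)$. For $z\in Z$, put $g(z)=\{a\}$ if
$f(z)=1$, and $g(z)=\emptyset$ otherwise. Evaluating $g$ at $a$ gives $f$, and evaluating it at $b$
gives $fr$. The root of $F_2$ cannot see exactly two colors, so $a$ and $b$ have the same color.
That is, $f(c_i)=f(r(c_i))$ for all $i$.
\end{proof}

For formulas $\psi$ and $\mu$, let $\psi^\mu$ result from $\psi$ by simultaneously replacing each
variable $p$ by $p\lor\mu$ and $\bot$ by $\mu$, where $\neg\theta$ is read as $\theta\to\bot$. The
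formula $\psi^\mu$ computes $\psi$ in the Heyting algebra $[\mu,1]$ or, dually, on the downset of
points outside $\mu$. In particular, $\mu\to\psi^\mu$ is always a theorem of $\lgc{IPC}$, and
$\psi^\mu$ is a theorem whenever $\psi$ is.

For $k\geq4$, let $R_k$ be the rule
\[
\gamma_k\land\bigwedge_{4\leq|J|<k}\nu_J\quad\Big/\quad c_1\lor\dots\lor c_k.
\]
Its premise says that every point sees $1$, $3$, or $k$ colors. Its conclusion says that every
point sees just one. Let $R_k'$ be obtained by applying $\psi\mapsto\psi^m$ to the premise and the
conclusion, where $m$ is a new variable.

For $l\geq4$, let $H_l$ be the following frame. It has $l$ maximal points, called \emph{vertices}.
For each set of $3$ or $l$ vertices, it has one further point, called an \emph{edge}, which lies
below exactly those vertices. Distinct edges are incomparable, so $H_l\in\BD$. Let $H_l'\in\KC$ be
$H_l$ with a new greatest point.

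\begin{lemma}\label{lem:independent}
Let $k,l\geq4$.
\begin{enumerate}
\item If $\V$ is $\HA$ or $\BD$, then $\Up(H_l)[\omega]$ satisfies $R_k$ iff $k\neq l$.
\item If $\V=\KC$, then $\Up(H_l')[\omega]$ satisfies $R_k'$ iff $k\neq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Giving the vertices distinct colors refutes $R_k$ in $H_k$. The same coloring, with $m$ true only at
the greatest point, refutes $R_k'$ in $H_k'$. So assume that $k\neq l$.

(1) By Lemma~\ref{lem:rigid}, it suffices to check $R_k$ in $H_l$. By \eqref{eq:triples}, a coloring
that satisfies the premise is constant or injective. If it were injective, some edge would see exactly
$l$ colors, and $l\notin\{1,3,k\}$. So it is constant, and the conclusion holds.

(2) Put $\m{A}=\Up(H_l')$. Suppose that some values of $m,c_1,\dots,c_k$ refute $R_k'$ in
$\m{A}[\omega]$, and hence in $\m{A}[Z]$ for some finite $Z$. By a \emph{model} we mean a frame $M$
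with a greatest point, together with a p-morphism $M\to H_l'$ and an upset of $M$ for each $z\in Z$.
These data amount to a homomorphism $\m{A}[Z]\to\Up(M)$, so the premise of $R_k'$ is true throughout
every model. Colors are now carried by the points that are maximal outside $m$. Each point outside
$m$ sees $1$, $3$, or $k$ colors, and the points in $m$ see none. What a point sees depends only on
the submodel it generates.

The algebra $\m{A}[Z]$ is finitely presented in $\KC$. By Lemma~\ref{lem:facts}(1), the conclusion of
$R_k'$ therefore fails in some model, at a point that sees at least three colors. From now on we
consider only models whose greatest point satisfies the same variables of $Z$ as in this model. Such
models can be glued together by identifying their greatest points.

We may also add to a model a new point $w$, lying below just the points in the upsets of some chosen
points. We can place $w$ over any $x\in H_l'$ such that $\up x$ consists of $x$ and the images of these
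upsets, and we make all of $Z$ false at $w$. If one of the chosen points is outside $m$, then $w$ sees
exactly the colors seen by the chosen points.

Say that the color $i$ \emph{occurs over} $x\in H_l'$ if, in some model, a point over $x$ sees $i$ and
no other color. If $i$ occurs over $x$ and $j$ occurs over some $x'\geq x$, then $i=j$. Indeed, after
gluing the two models, we can add a point over $x$ below both witnesses, and it sees exactly the colors
$i$ and $j$.

Since some point sees three colors, three distinct colors occur over three points of $H_l'$ with a
common lower bound. By the last paragraph these points form an antichain, so they are vertices
$v_1,v_2,v_3$. It follows also that no color occurs over the greatest point of $H_l'$, and that at most
one color occurs over each vertex. Call a vertex \emph{colored} if some color occurs over it.

For each vertex $v$, choose a rooted model $M_v$ whose root lies over $v$. If $v$ is colored, choose it
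so that the root sees just the color of $v$. If $v$ is not colored, any choice will do, and then $M_v$
lies inside $m$. Glue these models together. For each edge $e$ of $H_l$, add a point over $e$ below the
roots of the $M_v$ with $v>e$. If some $v>e$ is colored, this point sees exactly the colors of the colored
vertices above $e$. The edges below $\{v_1,v_2,v\}$ show that every vertex $v$ is colored. As in
\eqref{eq:triples}, the colors of the vertices are then distinct. So the point over the edge below all
vertices sees exactly $l$ colors, a contradiction.
\end{proof}

\begin{theorem}\label{thm:count}
Let $L$ be the logic of a variety $\V$ of Heyting algebras. The number of extensions of $\lgc{IPC}$ that
have the deductive interpolation property and whose set of theorems is $L$ is:
\begin{enumerate}
\item $2^{\aleph_0}$, if $\V$ is $\HA$, $\KC$, or $\BD$;
\item $1$, if $\V$ is one of the other five Maksimova varieties;
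\item $0$, otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\m{A}_l$ be $\Up(H_l')$ if $\V=\KC$, and $\Up(H_l)$ otherwise. For each nonempty set $S$ of
integers $l\geq4$, put $\Q_S=\quas(\{\m{A}_l[\omega]\mid l\in S\})$. Since
$\m{A}_l[\omega][Z]\cong\m{A}_l[\omega]$ for finite $Z$, the corresponding extension has the \prp{DIP} by
Lemma~\ref{lem:generic}. As $\m{2}$ is a retract of $\m{A}_l$, the free algebra $\m{2}[\omega]$ of $\V$
embeds into $\m{A}_l[\omega]$. So $\vr(\Q_S)=\V$. The quasivarieties $\Q_S$ are distinct by
Lemma~\ref{lem:independent}. The upper bound holds because there are only countably many rules.

(2) The axiomatic extension has the \prp{DIP} by Theorem~\ref{thm:MIP}. It is known to be the only
extension with these theorems (cf.\ \cite{Cit78}), for the following reason. The variety $\V$ is locally
finite, so it is generated as a quasivariety by its finite subdirectly irreducible members. These are
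algebras of towers, so they lie in every quasivariety $\Q$ with $\vr(\Q)=\V$.

(3) This is Theorem~\ref{thm:DIP}.
\end{proof}

An extension of $\lgc{IPC}$ is \emph{finitely based} if it is obtained by adding finitely many rules. For
our last theorem we use the result of Shehtman \cite{She78} (see also \cite[Chapter~16]{CZ97}) that there
is a formula $\lambda$ such that the set $\Lambda$ of theorems of the axiomatic extension of $\lgc{IPC}$
by $\lambda$ is undecidable.

\begin{theorem}\label{thm:decidability}
\begin{enumerate}
\item[]
\item It is decidable whether a finitely based extension of $\lgc{IPC}$ has the \prp{MIP} or,
equivalently, the \prp{RP}.
\item It is undecidable whether a finitely based extension of $\lgc{IPC}$ has the \prp{DIP}. This remains
so for extensions by a single rule that is admissible in $\lgc{IPC}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Q$ be defined by finitely many rules, each of which we may take to have one premise. By
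Theorem~\ref{thm:MIP}, it suffices to decide whether $\Q=\V$ for each Maksimova variety $\V$. We have
$\V\subseteq\Q$ iff $\alpha\to\beta$ is valid in $\V$ for each of the given rules $\alpha/\beta$, and this
is decidable.

For the reverse inclusion, it is enough to give a fixed finite list of finite algebras such that
$\Q\subseteq\V$ iff $\Q$ contains none of them. For $\HA$ the list is empty. For $\KC$, $\LC$, and $\BD$ it
is given by Lemma~\ref{lem:facts}(3), since a tower lies in $\vr(\Q)$ iff it lies in $\Q$. Each remaining
$\V$ is a subvariety of $\BD$ defined by one formula, say in $d$ variables. Its list consists of $\Up(C_3)$
and the finitely many $d$-generated members of $\BD$ outside $\V$.

(2) Given a formula $\phi(p_1,\dots,p_k)$, put $n=k+3$ and $\mu=c_1\lor\dots\lor c_n$. For a formula $\psi$
in $p_1,\dots,p_k$, let $\psi^*$ be the result of substituting $\neg c_i$ for each $p_i$ in $\psi^\mu$. Let
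\[
\eta=z\lor(z\to(y\lor(y\to(x\lor\neg x)))),
\]
which is valid on all chains with at most three points. We take the variables $c_i$ and those of $\phi$,
$\lambda$, and $\eta$ to be distinct. Let $\vdash$ be the extension of $\lgc{IPC}$ by the rule
\begin{equation}\label{eq:rule}
\gamma_n\quad\big/\quad\phi^*\lor\bigl(\lambda^\mu\land(c_n\to\eta)\bigr),
\end{equation}
and let $\Q$ be its quasivariety. By Lemma~\ref{lem:rigid}, every solution of $\gamma_n=1$ in the free
algebra $\m{2}[\omega]$ lies in $\m{2}$. It therefore gives $\mu$, and hence $\phi^*$, the value $1$. So
\eqref{eq:rule} is admissible in $\lgc{IPC}$. We show that $\vdash$ has the \prp{DIP} iff $\phi\in\Lambda$.

\emph{Suppose that $\phi\in\Lambda$.} Then $(\lambda_1\land\dots\land\lambda_t)\to\phi$ is a theorem of
$\lgc{IPC}$ for some substitution instances $\lambda_j$ of $\lambda$ in the variables $p_1,\dots,p_k$. Hence
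so is $(\lambda_1^*\land\dots\land\lambda_t^*)\to\phi^*$. Each $\lambda_j^*$ is equivalent in $\lgc{IPC}$ to
an instance of $\lambda^\mu$ under a substitution that fixes the $c_i$. So \eqref{eq:rule} gives
$\gamma_n\vdash\phi^*\lor\lambda_j^*$ for all $j$, and therefore $\gamma_n\vdash\phi^*$. Conversely, the rule
$\gamma_n/\phi^*$ implies \eqref{eq:rule}. Thus $\Q$ is defined by $\gamma_n/\phi^*$, whose only variables are
the $c_i$. By Lemma~\ref{lem:rigid}, $\m{A}\in\Q$ implies $\m{A}[Z]\in\Q$, where $\V=\HA$. So $\vdash$ has the
\prp{DIP} by Lemma~\ref{lem:generic}.

\emph{Suppose that $\phi\notin\Lambda$.} Choose a Heyting algebra $\m{E}$ that validates $\lambda$ and refutes
$\phi$ at $e_1,\dots,e_k$. Regard the $e_i$ as clopen upsets of the dual space $U$ of $\m{E}$. For $r=2,3$, form
an ordered space $X_r$ by adding to $U$ the following isolated points:
\begin{itemize}
\item disjoint chains $T_1,\dots,T_n$, where $T_n$ has $r$ points and the others have one;
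\item for each three-element set $J\subseteq\{1,\dots,n\}$, a point $t_J$ below all points of the $T_i$ with
$i\in J$.
\end{itemize}
Place $u\in U$ below all points of $T_i$ whenever $i>k$ or $u\notin e_i$. There are no other new comparabilities.
The order is transitive because the $e_i$ are upsets. The downset of each new point is clopen and its upset is
finite, from which it follows that $X_r$ is an Esakia space. Let $\m{B}_r$ be its algebra of clopen upsets.

We check that $\m{B}_3\in\Q$. By \eqref{eq:triples}, a coloring that satisfies $\gamma_n$ is constant or
injective. If it is constant, then $\mu=1$, so $\phi^*=1$. If it is injective, then the $c_i$ are the $T_i$ in
some order, since every other point lies below at least three maximal points. In this case $c_n\to\eta$ has the
value $1$. Also, $[\mu,1]$ is the product of $\m{E}$ and a Boolean algebra. Since $\Lambda$ is consistent, this
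product validates $\lambda$, so $\lambda^\mu$ has the value $1$. In both cases the conclusion of \eqref{eq:rule}
holds.

Now put
\begin{align*}
\alpha&=\gamma_n\land\bigl(c_n\to((y\to(x\lor\neg x))\to y)\bigr),\\
\beta&=\phi^*\lor\bigl(c_n\to(z\lor(z\to y))\bigr).
\end{align*}
In $\lgc{IPC}$, the formulas $\eta$ and $(y\to(x\lor\neg x))\to y$ together imply $z\lor(z\to y)$. So
\eqref{eq:rule} gives $\alpha\vdash\beta$. Suppose that $\delta(c_1,\dots,c_n,y)$ is an interpolant.

In $X_3$, write $T_n=\{a_0<a_1<a_2\}$. In all the valuations below, $c_i$ is sent to $T_i$. The valuation in
$\m{B}_3$ with $y=\{a_1,a_2\}$ and $x=\{a_2\}$ gives $\alpha$ the value $1$, and hence also $\delta$. There are
two reductions $X_3\to X_2$, one identifying $a_1$ with $a_2$ and the other identifying $a_0$ with $a_1$. The dual
embeddings $\m{B}_2\to\m{B}_3$ both send each $T_i$ to $T_i$. They send the singleton of the top point of $T_n$ to
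$\{a_1,a_2\}$ and to $\{a_2\}$, respectively. Passing through $\m{B}_2$, we see that $\delta$ has the value $1$ in
$\m{B}_3$ also for $y=\{a_2\}$.

It follows that $\beta$ has the value $1$ for $y=\{a_2\}$ and $z=\{a_1,a_2\}$. However, $\neg c_i\cap U=e_i$ for
$i\leq k$, so $\phi^*$ fails at some $u\in U$. This point lies below $a_0$, where $c_n$ is true and
$z\lor(z\to y)$ is false. So $\beta$ fails at $u$, a contradiction. Hence $\vdash$ lacks the \prp{DIP}.
\end{proof}

We end with two remarks. First, the extensions obtained above from formulas $\phi\notin\Lambda$ have the same
theorems as $\lgc{IPC}$, so they have the \prp{CIP} without the \prp{DIP}. By Theorems~\ref{thm:MIP} and
\ref{thm:count}, continuum many extensions have the \prp{DIP} without the \prp{RP}. This justifies the claim in the
introduction that the two implications are strict. Second, no non-axiomatic extension of $\lgc{IPC}$ has a local
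deduction theorem, that is, a quasivariety with the \prp{RCEP}. Indeed, every nontrivial Heyting algebra $\m{A}$ maps
onto $\m{2}$ and so embeds into each product $\m{A}\times\m{B}$, which makes closure under direct factors automatic
in Lemma~\ref{lem:variety}. The implication from the \prp{DIP} to the \prp{CIP} thus holds throughout a family of
logics in which local deduction theorems mostly fail. Our proof of it passes through the classification in
Theorem~\ref{thm:towers}. We do not know whether, over $\lgc{S4}$ or $\lgc{FL_{ew}}$, the \prp{DIP} always passes from
an extension to the axiomatic extension with the same theorems.

\end{document}
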